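\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\empt}{\varepsilon}
\DeclareMathOperator{\Alph}{Alph}
\DeclareMathOperator{\Pal}{Pal}

\title{Quasiperiods of arbitrary infinite words\\ and the extremality of episturmian words}
\author{Claude}
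\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Glen, Lev\'e and Richomme described the quasiperiods of episturmian words by means of morphisms and palindromic closure. We extend their description to all infinite words. For dendric words it keeps its original form, with tame automorphisms in place of episturmian morphisms; in general a larger family of elementary morphisms is needed. We then show that episturmian words are extremal for the number of quasiperiods. If an infinite word is not a concatenation of fewer than $d$ distinct finite words, where $d\ge3$, then it has fewer than $n/2^{d-2}$ quasiperiods of length at most $n$. Moreover, for large $s$, its $s$-th quasiperiod has length at least $2^{d-2}(\sqrt s+1)^2-1$, and Arnoux-Rauzy words attain this bound whenever $s$ is a square. Among all non-periodic words, the Fibonacci word has the most quasiperiods up to every length.
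\medskip

\noindent{\bf Keywords}: quasiperiodicity; episturmian word; Arnoux-Rauzy sequence; dendric word; return word; combinatorial rank.

\noindent MSC (2020): 68R15.
\end{abstract}
\hrule

\section{Introduction}

A finite word $q$ is a \emph{quasiperiod} of an infinite word if its occurrences, which may overlap, cover every position. The notion comes from the work of Apostolico and Ehrenfeucht on finite words \cite{AE}, and was carried over to infinite words by Marcus \cite{Mar}. Lev\'e and Richomme found the quasiperiods of the Fibonacci word \cite{LR1} and determined which Sturmian words are quasiperiodic \cite{LR2}. Glen, Lev\'e and Richomme \cite{GLR} then described all the quasiperiods of every \emph{episturmian} word. Each of them comes from a block of the directive word that contains all the letters still to be used.

Beyond episturmian words, Marcus and Monteil \cite{MM} studied the dynamics of words with infinitely many quasiperiods. Gamard and Richomme \cite{GR} gave a method for finding the quasiperiods of an arbitrary word, one length after another, from its right special factors and its squares. They used it to characterize standard Sturmian words, and the method was adapted to bi-infinite words in \cite{BGG}. As far as we know, the morphic description of \cite{GLR} has not been extended to a larger class, nor has the maximal number of quasiperiods been determined. We address both questions.

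After recalling the necessary background in Section~\ref{S:prelim}, we describe in Section~\ref{S:description} the quasiperiods of every infinite word (Theorem~\ref{T:description}). The formula of \cite{GLR} persists when the return words are free in the free group, and so it holds for all \emph{dendric} words (Corollary~\ref{C:dendric}). Example~\ref{E:collision} shows that it must be enlarged in general. The proof uses the subtractive algorithm familiar from the Fine and Wilf theorem for several periods \cite{CMR,Jus,TZ}.

Section~\ref{S:bands} develops inequalities between the periods of the prefixes of a word. They involve its \emph{rank}, the least number of distinct finite words needed to write it as a concatenation. Here we encode words by polynomials, as Saarela did for word equations \cite{Saa}.

In Section~\ref{S:counting} we apply these inequalities to count quasiperiods. For $d\ge3$ and $c=2^{d-2}$, the largest number of quasiperiods of length at most $n$ in a word of rank at least $d$ is
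\[
\frac nc-2\sqrt{\frac nc}+O(n^{1/4}).
\]
We find its exact value for infinitely many $n$, and standard Arnoux-Rauzy words attain that value (Theorem~\ref{T:count} and Corollary~\ref{C:max}). In rank $2$ the Fibonacci word is extremal for every $n$ (Theorem~\ref{T:fibo}).

\section{Words, morphisms and return words}\label{S:prelim}

\subsection{Notation and terminology}

Alphabets are finite, and infinite words are indexed by $0,1,2,\ldots$ The prefix of length $n$ of a word $u$ is written $u[n]$, and $\Alph(u)$ is the set of letters of $u$. An infinite word is \emph{periodic} if it has the form $u^\omega$. An integer $t$ with $1\le t\le|u|$ is a \emph{period} of a finite word $u$ if $u$ is a prefix of $u[t]^\omega$, or equivalently if $u[|u|-t]$ is a suffix of $u$. Two non-empty words commute if and only if they are powers of the same primitive word. We use the theorem of Fine and Wilf \cite{FW} in the following form: if $u$ has periods $t,t'$ and $|u|\ge t+t'-1$, then $u[t]$ and $u[t']$ commute.

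\begin{dfntn}
The \emph{rank} of an infinite word $\bx$ is the least cardinality of a set $Y$ of non-empty finite words such that $\bx\in Y^\omega$.
\end{dfntn}

Thus $\bx$ has rank at least $d$ when it is not a morphic image of a word over fewer than $d$ letters. The words of rank $1$ are the periodic words.

If a non-empty prefix $q$ of $\bx$ occurs infinitely often, we cut $\bx$ at the start of each occurrence of $q$. The pieces are the \emph{returns} to $q$, and $\cR(q)$ denotes the set of returns. The sequence of pieces, read as a word over the alphabet $\cR(q)$, is the \emph{derived word}. Clearly $q$ is a quasiperiod if and only if it is such a prefix and no return is longer than $q$.

\subsection{Episturmian and dendric words}

For a letter $a$, the morphisms $L_a$ and $R_a$ fix $a$ and send each other letter $b$ to $ab$ and $ba$ respectively. For $v=a_1\cdots a_n$ put $\mu_v=L_{a_1}\cdots L_{a_n}$. The \emph{iterated palindromic closure} $\Pal$ satisfies (see \cite{JP,GLR})
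\begin{equation}\label{eq:pal}
\Pal(v)=\mu_{a_1\cdots a_{n-1}}(a_n)\cdots\mu_{a_1}(a_2)\,a_1,\qquad \Pal(wv)=\mu_w(\Pal(v))\Pal(w).
\end{equation}
The \emph{standard episturmian word} directed by an infinite word $\Delta$ is the limit of the words $\Pal(\Delta[n])$. For each $n$ it has the form $\mu_{\Delta[n]}(\by)$. It is a \emph{standard Arnoux-Rauzy word} if every letter occurs infinitely often in $\Delta$. An \emph{episturmian word} is a word with the same factors as a standard one \cite{DJP}. The result that we extend can be stated as follows.

\begin{thrm}[{\cite[Th.~4.19]{GLR}}]\label{T:GLR}
The quasiperiods of an episturmian word $\bx$ are the words $f(\Pal(v))p$, where $f$ is a product of morphisms $L_a$ and $R_a$, $\bx=f\mu_v(\by)$ for an episturmian word $\by$ with $\Alph(\by)\subseteq\Alph(v)$, and $p$ is a prefix of an explicit word $p_f$.
\end{thrm}

The word $p_f$ is a prefix of $f(b)p_f$ for every letter $b$. For $f=\mu_w$ it is $\Pal(w)$.

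A uniformly recurrent word $\bx$ with $\Alph(\bx)=\cA$ is \emph{dendric} if, for each factor $u$, the following bipartite graph is a tree: its vertices are the left and the right one-letter extensions of $u$, and its edges are the pairs $(a,b)$ such that $aub$ is a factor. Arnoux-Rauzy words and codings of regular interval exchanges are dendric \cite{MBD}. A morphism on $\cA$ is \emph{tame} if it is a product of permutations and of morphisms that send one letter $a$ to $ab$ or $ba$, where $b\neq a$, and fix the other letters.

\begin{thrm}[{\cite[Th.~4.5]{ACT}, \cite[Th.~5.13 and 5.19]{MBD}}]\label{T:dendric}
Let $\bx$ be a dendric word over $\cA$. The returns to any non-empty prefix of $\bx$ form a basis of the free group on $\cA$, and the derived word is dendric. Every basis of this group consisting of factors of $\bx$ is the image of $\cA$ under a tame morphism.
\end{thrm}

\begin{lmm}\label{L:rank}
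A word over $d$ letters has rank $d$ if it is dendric, or if its letter frequencies exist and are linearly independent over $\QQ$.
\end{lmm}

\begin{proof}
Suppose $\bx\in Y^\omega$ with $|Y|<d$. Some non-zero morphism $\psi:\cA^*\to(\mathbb Z,+)$ vanishes on $Y$, and so $\psi(\bx[n])$ is bounded. This gives a rational relation between the letter frequencies when they exist.

If $\bx$ is dendric, take a non-empty prefix $u$ so long that both the maximum and the minimum of $\psi(\bx[n])$ are attained with $n\le|u|$. If $u$ occurs at position $i$, then $\psi(\bx[i])$ can be neither positive nor negative. Hence $\psi$ vanishes on the returns to $u$, contrary to Theorem~\ref{T:dendric}.
\end{proof}

\subsection{Return words and intervals of quasiperiods}

A quasiperiod is a prefix, so it is determined by its length. The next lemma is close to the method of \cite{GR,BGG}.

\begin{lmm}\label{L:interval}
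Let $q$ be a quasiperiod of a non-periodic word $\bx$.
\begin{enumerate}
\item[i)] There are at least two returns to $q$. Each is a primitive prefix of $q$ whose length is a period of $q$. Distinct returns $r,r'$ do not commute, and $|r|+|r'|\ge|q|+2$.
\item[ii)] Let $m$ be the length of the longest return, and let $M$ be the largest integer such that $\bx[M]$ has the same occurrences as $q$. Then $[m,M]$ is a maximal interval of lengths of quasiperiods, and all these quasiperiods have the same occurrences.
\end{enumerate}
\end{lmm}

\begin{proof}
$i)$ If $r$ is a return, then $q$ is a prefix of $rq$, so $rq$ is a prefix of $r^\omega$. If $r$ were a proper power, $q$ would occur strictly between the positions $0$ and $|r|$ of $rq$. The remaining assertions follow from non-periodicity and the theorem of Fine and Wilf.

$ii)$ The integer $M$ exists because $\bx$ is not periodic. We claim that $\bx[m-1]$ has the same occurrences as $q$. An extra occurrence would start strictly inside a return $r$, and so $r[|r|-1]$ would occur in $r^\omega$ at a position $t$ with $0<t<|r|$. By counting letters, the conjugate of $r$ starting at $t$ would equal $r$. This is impossible since $r$ is primitive.

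Hence the prefixes of lengths $m-1,\ldots,M$ have the same occurrences, and all but the first are quasiperiods. If $\bx[M+1]$ were a quasiperiod, the claim applied to it would show that it has the same occurrences as $\bx[M]$, contrary to the choice of $M$.
\end{proof}

\begin{notation}
For a non-periodic word $\bx$, let $[m_1,M_1],[m_2,M_2],\ldots$ be the maximal intervals of lengths of quasiperiods, in increasing order. This list may be finite or empty. Put
\[
q_j=\bx[M_j],\qquad k_j=M_j-m_j+1,\qquad s_j=k_1+\cdots+k_j,\qquad s_0=0.
\]
The occurrences of $q_j$ form a proper subset of those of $q_{j-1}$. In particular, each return to $q_j$ is a product of returns to $q_{j-1}$.
\end{notation}

\section{Quasiperiods of arbitrary words}\label{S:description}

\subsection{A complete description}

Let $f:\cB^*\to\cA^*$ be a non-erasing morphism and let $p\in\cA^*$. The pair $(f,p)$ is \emph{admissible} if $p$ is a prefix of $f(b)p$ for each $b\in\cB$. Then $p$ is a prefix of $f(u)p$ for every $u\in\cB^*$.

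\begin{dfntn}
Let $a\in\cB$. A morphism $\varphi:\cC^*\to\cB^*$ is an \emph{$a$-insertion} if the image of every letter lies in $\{a\}\cup a\cB$. We then define a morphism $\varphi'$ by $\varphi(b)=a\varphi'(b)$ for $b\in\cC$.

A \emph{chain} is a sequence $\Phi=(\varphi_1,\ldots,\varphi_n)$ in which $\varphi_i:\cB_i^*\to\cB_{i-1}^*$ is an $a_i$-insertion. We put
\[
\mu_\Phi=\varphi_1\cdots\varphi_n,\qquad \Pal(\Phi)=\varphi_1\cdots\varphi_{n-1}(a_n)\ \cdots\ \varphi_1(a_2)\,a_1 .
\]
The chain is \emph{exhaustive} if $\varphi_1'\cdots\varphi_n'$ erases every letter of $\cB_n$.
\end{dfntn}

The morphism $L_a$ is an $a$-insertion, and $L_a'$ erases $a$ and fixes the other letters. So a word $v=a_1\cdots a_n$ over $\cB$ defines a chain $(L_{a_1},\ldots,L_{a_n})$, for which we recover $\mu_v$ and $\Pal(v)$. This chain is exhaustive exactly when $\Alph(v)=\cB$.

\begin{thrm}\label{T:description}
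The quasiperiods of an infinite word $\bx$ are exactly the words
\[
q=f(\Pal(\Phi))\,p,
\]
where $(f,p)$ is admissible, $\Phi$ is an exhaustive chain, and $\bx=f\mu_\Phi(\by)$ for some infinite word $\by$.

Moreover, suppose that $\cB=\cR(q)$ is a basis of the subgroup that it generates in the free group. Then one can write
\[
q=f(\Pal(v))\,p,\qquad \bx=f\mu_v(\by),\qquad \Alph(v)=\cB,
\]
where $(f,p)$ is admissible, $\by$ is the derived word, and $f(\cB)$ is a basis of the same subgroup.
\end{thrm}

The expressions in Theorem~\ref{T:GLR} are of this second kind, with $\cB=\Alph(v)$. That theorem gives the additional information that $f$ can be chosen episturmian when $\bx$ is episturmian.

\begin{proof}
Suppose first that $f$, $p$, $\Phi$ and $\by$ are given. Put $\theta_i=f\varphi_1\cdots\varphi_i$, $p_0=p$ and $p_i=\theta_{i-1}(a_i)p_{i-1}$, so that $p_n=q$. For $b\in\cB_i$ we have
\[
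\theta_i(b)p_i=\theta_{i-1}(a_i)\,\theta_{i-1}(\varphi_i'(b)a_i)\,p_{i-1}.
\]
By induction, every pair $(\theta_i,p_i)$ is therefore admissible. Furthermore,
\[
|p_i|-|\theta_i(b)|\ge|p_{i-1}|-|\theta_{i-1}(\varphi'_i(b))|\qquad\text{for } b\in\cB_i\cup\{\empt\},
\]
with equality when $b$ is a letter. As $\Phi$ is exhaustive, we get $|q|-|\theta_n(b)|\ge|p|\ge0$ for all $b\in\cB_n$. In the factorization $\bx=\theta_n(\by)$, an occurrence of $q$ thus starts at each piece, and no piece is longer than $q$. Hence $q$ is a quasiperiod.

Conversely, let $q$ be a quasiperiod, and put $e=|q|-\max\{|r| : r\in\cR(q)\}$. Starting from $u_0=q$ and $Y_0=\cR(q)$, we construct words $u_i$ and finite sets $Y_i$ of non-empty words such that:
\begin{itemize}
\item $u_i$ is a prefix of $ru_i$ for all $r\in Y_i$;
\item $|u_i|\ge e$, and if $|u_i|>e$ then $Y_i$ contains a word of length $|u_i|-e$.
\end{itemize}
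If $|u_i|>e$, let $w$ be a shortest word of $Y_i$. Since $|w|\le|u_i|-e$, the word $w$ is a prefix of $u_i$, and hence of every $r\in Y_i$. Put
\[
u_{i+1}=w^{-1}u_i,\qquad Y_{i+1}=\{w\}\cup\{w^{-1}r : r\in Y_i,\ r\ne w\}.
\]
As $u_i$ is a prefix of $wu_i$, the word $u_{i+1}$ is a prefix of $u_i=wu_{i+1}$. For $r\neq w$, it is also a prefix of $(w^{-1}r)u_i$, and so of $(w^{-1}r)u_{i+1}$. This proves the first property, and the second is clear. Regarding $Y_i$ and $Y_{i+1}$ as alphabets, we obtain a $w$-insertion $\gamma_i:Y_i^*\to Y_{i+1}^*$ that sends $w$ to $(w)$ and each $r\neq w$ to $(w)(w^{-1}r)$.

The construction stops at some $n$ with $|u_n|=e$. Take $p=u_n$ and $\Phi=(\gamma_{n-1},\ldots,\gamma_0)$, let $f$ send each letter of $Y_n$ to the word that it stands for, and let $\by$ be the derived word. Then $(f,p)$ is admissible, $\bx=f\mu_\Phi(\by)$ and $q=f(\Pal(\Phi))p$. If $\gamma_i'$ does not erase $r$, it preserves the quantity $|u_i|-|r|$. This quantity is at least $e$ on $Y_0$ and less than $e$ on $Y_n$. So $\Phi$ is exhaustive.

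Finally, all the sets $Y_i$ generate the same subgroup, and $|Y_{i+1}|\le|Y_i|$. If $Y_0$ is a basis of this subgroup, then all the $Y_i$ have the same cardinality and are bases. The map given by $w\mapsto w$ and $r\mapsto w^{-1}r$ is then a bijection from $Y_i$ to $Y_{i+1}$. Identifying the alphabets by these bijections turns each $\gamma_i$ into a morphism $L_a$.
\end{proof}

\subsection{Dendric words, and a counterexample}

\begin{crllr}\label{C:dendric}
The quasiperiods of a dendric word $\bx$ over $\cA$ are exactly the words $f(\Pal(v))p$, where $f$ is tame, $(f,p)$ is admissible, $\Alph(v)=\cA$, and $\bx=f\mu_v(\by)$ for a dendric word $\by$ over $\cA$.

In particular, $\bx$ is quasiperiodic if and only if it has a decomposition $f\mu_v(\by)$ of this kind.
\end{crllr}

\begin{proof}
By Theorem~\ref{T:dendric}, the second part of Theorem~\ref{T:description} applies to every quasiperiod. We may rename $\cB$ as $\cA$, and $\by$ is dendric. Every letter occurs in $\mu_v(\by)$, so the basis $f(\cA)$ consists of factors of $\bx$, and $f$ is tame. The converse follows from the first part of Theorem~\ref{T:description}. For the last assertion, note that $(f,\empt)$ is always admissible.
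\end{proof}

The morphisms $L_a$ alone do not suffice for arbitrary words.

\begin{xmpl}\label{E:collision}
Let $\bx$ be a concatenation of $aab$, $aaba$ and $aabaa$ in which all three are used. It is covered by $q=aabaa$. The construction above gives $Y_1=\{aab,a,aa\}$, $Y_2=\{a,ab\}$ and $Y_3=\{a,b\}$, so one of the insertions sends a letter to a square.

Suppose that $q=f(\Pal(v))p$ and $\bx=f\mu_v(\by)$, with $(f,p)$ admissible and every letter occurring in $v$. The image of each letter under $f\mu_v$ is a prefix of $q$ whose length is a period of $q$. So these images are $aab$, $aaba$ and $aabaa$. Now, for any non-empty word $u$, the image under $f\mu_u$ of the last letter of $u$ is a proper prefix of the image of every other letter. Applying this twice, we find that $v=ub_2b_1$ and that $f\mu_u(b_2)=f\mu_u(b_3)=a$, for three distinct letters $b_1,b_2,b_3$. The letter $b_3$ occurs in $u$, so $u$ is non-empty. A third application shows that $f\mu_u$ erases a letter, which is a contradiction.
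\end{xmpl}

\section{Useful results on periodic prefixes}\label{S:bands}

\subsection{Bands and linear independence}

A \emph{band} of a word $z$ is a pair $(t,E)$ such that $t$ is a period of $z[E]$. We call $E$ its \emph{end} and $E-t+1$ its \emph{weight}.

For a finite word $u=u_0\cdots u_{n-1}$ over $\cC$, put
\[
V(u)=\sum_{i<n}X^{n-1-i}\,e_{u_i}\in\QQ(X)^{\cC},
\]
where $(e_b)_{b\in\cC}$ is the canonical basis. This is a vector form of the encoding used in \cite{Saa}. We have $V(uv)=X^{|v|}V(u)+V(v)$. When $z$ is fixed, we write $V(n)$ for $V(z[n])$ and call $V(t)$ the \emph{vector} of the band $(t,E)$. Since $z[t+i]=z[t]z[i]$ for such a band,
\begin{equation}\label{eq:band}
V(t+i)-V(i)=X^iV(t)\qquad(0\le i\le E-t).
\end{equation}
Linear independence is over $\QQ(X)$ unless stated otherwise.

\begin{lmm}\label{L:weights}
\begin{enumerate}
\item[i)] If $u$ and $v$ do not commute, then $V(u)$ and $V(v)$ are independent.
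\item[ii)] If some bands of $z$ have independent vectors and ends at most $N$, where $N\le|z|$, then the sum of their weights is at most $N$.
\end{enumerate}
\end{lmm}

\begin{proof}
$i)$ The coordinates of $V(u)$ add up to $(X^{|u|}-1)/(X-1)$. So if $V(u)$ and $V(v)$ are dependent, then $(X^{|v|}-1)V(u)=(X^{|u|}-1)V(v)$. This says that $V(uv)=V(vu)$, whence $uv=vu$.

$ii)$ The vectors $X^iV(t)$, where $(t,E)$ ranges over the bands and $0\le i\le E-t$, are independent over $\QQ$. By \eqref{eq:band}, they lie in the $\QQ$-span of $V(1),\ldots,V(N)$.
\end{proof}

Part $ii)$ is a discrete analogue of the inequality for independent generators of a system of isometries \cite{GLP}. To apply it we need many independent vectors, and the next lemma provides them from the rank. The reductions in its proof are of the type used for such systems and for multiperiodic words \cite{TZ}.

\begin{lmm}\label{L:lift}
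Let $\cF$ be a finite set of bands of $\bx$, with largest end $N$. Suppose that $\bx$ is a concatenation of words $\bx[t]$ with $(t,E)\in\cF$. Then there is a word $z$ of length $N$ such that:
\begin{itemize}
\item $\bx[N]$ is the image of $z$ under a letter-to-letter morphism;
\item the elements of $\cF$ are bands of $z$, and their vectors in $z$ span a space whose dimension is at least the rank of $\bx$.
\end{itemize}
\end{lmm}

\begin{proof}
Let $\cF$ be any finite set of pairs $(t,E)$ with $1\le t\le E$, and with largest end $N$. Consider the equivalence relation on $\{0,\ldots,N-1\}$ generated by $i\sim i+t$ for $(t,E)\in\cF$ and $0\le i<E-t$. Let $z$ be the word whose letter at position $i$ is the class of $i$. It has all the bands of $\cF$, and every word of length $N$ with these bands is a letter-to-letter image of $z$.

It suffices to find a set $Y$ of non-empty words such that $z[t]\in Y^*$ for all $(t,E)\in\cF$, and such that $|Y|$ is at most the dimension of the span of the $V(t)$. We use induction on the sum of the ends. The case $\cF=\emptyset$ is trivial.

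If $\cF$ contains $(t,N)$ and $(t',N)$ with $t<t'$, replace $(t',N)$ by $(t'-t,N-t)$. Since $i+t'-t\sim i+t'$ for $i<N-t'$, the equivalence relation does not change. We have $z[t']=z[t]z[t'-t]$, so the span does not change either, and the set $Y$ given by induction works for $\cF$.

Otherwise exactly one pair $(t,N)$ has end $N$. If $t<N$, replace it by $(t,N-1)$. Position $N-1$ was linked only to position $N-1-t$, so this merely deletes the last letter of $z$, and we conclude by induction.

If $t=N$, remove the pair. The new word is a proper prefix of $z$, and the last letter of $z$ does not occur in it. So $V(N)$ is outside the span of the other vectors, and we add $z$ to the set given by induction.
\end{proof}

We refer to this passage from $\bx$ to $z$ as \emph{lifting} $\cF$. Prefixes that do not commute in $\bx$ do not commute in $z$. Hence, by Lemmas~\ref{L:interval} and~\ref{L:weights}, two distinct returns to a quasiperiod have independent vectors after lifting.

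\subsection{Consecutive intervals}

For the rest of this section, $\bx$ has rank at least $d\ge3$, and $c=2^{d-2}$.

\begin{prpstn}\label{P:twice}
For $j\ge2$, the word $q_{j-1}$ occurs at least twice in $q_j$.
\end{prpstn}

\begin{proof}
Write $q=q_j$, $q'=q_{j-1}$, $M=|q|$ and $M'=|q'|$. Suppose that $q'$ occurs in $q$ only as a prefix. Factorize $\bx$ into returns to $q'$, and let $G$ be the set of returns that appear at the start of some occurrence of $q$.

For $g\in G$, the words $q$ and $gq'$ occur at a common position, so $q$ is a proper prefix of $gq'$. This has three consequences. First, $|g|$ is a period of $q$. Secondly, a piece of the factorization starts an occurrence of $q$ if and only if it belongs to $G$. Thirdly, $|G|\ge2$: if $G=\{g\}$, then $gq'$ is a prefix of $\bx$ that is longer than $q$ and has the same occurrences, contrary to Lemma~\ref{L:interval}.

As $q'$ has more occurrences than $q$, the set $\cR(q')\setminus G$ is non-empty. Each $r$ in this set appears within a return to $q$ that begins with some $g_r\in G$. Hence $|g_r|+|r|\le M$.

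Lift the bands $(|g|,M)$ for $g\in G$ and $(|r|,M')$ for $r\in\cR(q')\setminus G$. Their vectors are pairwise independent and span a space of dimension at least $3$. We can therefore choose $r\notin G$ and $g\in G$ such that the vectors of $r$, $g_r$ and $g$ are independent. Indeed, if the vectors of $G$ span a plane, take $r$ outside this plane and any $g\ne g_r$. Otherwise take any $r$, and then $g$ outside the plane of $r$ and $g_r$.

Lemma~\ref{L:weights} gives $(M'-|r|+1)+(M-|g_r|+1)+(M-|g|+1)\le M$. Thus
\[
M+M'+3\le|g_r|+|r|+|g|\le M+M',
\]
a contradiction.
\end{proof}

\subsection{A doubling argument}

For $\delta\ge1$, let $P(\delta)$ be the length of the longest common prefix of $\bx$ and $\bx[\delta]^\omega$. It is finite, and it depends only on the primitive root of $\bx[\delta]$.

The \emph{overlaps} of $q_j$ are the numbers $M_j-|r|$ with $r\in\cR(q_j)$. For each overlap $o$, the prefix $\bx[o]$ is a suffix of $q_j$. Let $o_1<o_2$ be the two smallest overlaps, so that $o_1=k_j-1$. Put
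\[
\delta_j=o_2-o_1,\qquad P_j=P(\delta_j),\qquad T_j=k_j+P_j+2.
\]
Since $\bx[o_2]$ has period $\delta_j$, we have
\begin{equation}\label{eq:P}
P_j\ge o_2=k_j+\delta_j-1\ge k_j .
\end{equation}
We also have
\begin{equation}\label{eq:Pmono}
P_j\ge P(\delta)\qquad\text{whenever }\delta\le k_j .
\end{equation}
This is clear if $o_2>P(\delta)$. Otherwise $\bx[o_2]$ has periods $\delta$ and $\delta_j$, and $o_2\ge\delta+\delta_j-1$. Then $\bx[\delta]$ and $\bx[\delta_j]$ commute, and $P_j=P(\delta)$.

\begin{lmm}\label{L:doubling}
We have $M_j+1\ge cT_j$. Moreover, if $\bx[w]$ occurs in $q_j$ at a position $t\ge1$, where $w\ge0$, then $M_j-w\ge cT_j/2$.
\end{lmm}

\begin{proof}
We drop the index $j$. Lift the bands $(|r|,M)$ for $r\in\cR(q)$ together with $(\delta,P)$. For the second assertion, include the band $(t,t+w)$ as well. Let $W$ be the span of the vectors of the returns, and let $\rho=\dim W$.

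Complete the vectors of the two longest returns to a basis of $W$ consisting of vectors of returns. Let $o_1<o_2<\cdots<o_\rho$ be the corresponding overlaps, and put $o_{\rho+1}=M$. Each $z[o_i]$ is a suffix of $z[M]$. So, for $l<i$, the pair $(o_i-o_l,o_i)$ is a band of $z$. Its weight is $o_l+1$, and by \eqref{eq:band} its vector is a non-zero multiple of $V(o_i)-V(o_l)$.

Taking $i=\rho+1$, we see that $V(o_1),\ldots,V(o_{\rho+1})$ are affinely independent and that their differences span $W$. In particular $V(\delta)\in W$. Consequently, for $3\le i\le\rho+1$, the bands
\begin{equation}\label{eq:family}
(\delta,\min(P,o_i))\qquad\text{and}\qquad(o_i-o_l,o_i)\quad(2\le l<i)
\end{equation}
have independent vectors, which form a basis of $W$ when $i=\rho+1$.

If $P\ge o_3$, Lemma~\ref{L:weights} with $i=3$ gives $(o_3-\delta+1)+(o_2+1)\le o_3$, which is false as $\delta\le o_2$. So $P<o_3$. Put
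\[
S_i=1+(P-\delta+1)+\sum_{l=2}^{i}(o_l+1)\qquad(2\le i\le\rho).
\]
Then $S_2=P+o_1+3=T$. The weights in \eqref{eq:family} add up to $S_{i-1}-1$, so Lemma~\ref{L:weights} gives
\begin{equation}\label{eq:super}
o_i+1\ge S_{i-1}\qquad(3\le i\le\rho+1).
\end{equation}
Hence $S_i\ge2S_{i-1}$ for $3\le i\le\rho$, and so $S_i\ge2^{i-2}T$ for $2\le i\le\rho$.

For the first assertion, all the lifted bands have vectors in $W$. Thus $\rho\ge d$, and $M+1\ge S_\rho\ge cT$.

For the second assertion, consider the family \eqref{eq:family} with $i=\rho+1$, of total weight $S_\rho-1$. The band $(t,t+w)$ has weight $w+1$ and end at most $M$. If $V(t)\notin W$, then $\rho\ge d-1$, and we add this band to the family. Lemma~\ref{L:weights} gives $M-w\ge S_\rho\ge2^{d-3}T$.

If $V(t)\in W$, then $\rho\ge d$, and we can exchange one band of the family for $(t,t+w)$ while keeping independence. By \eqref{eq:super}, the removed band has weight at most $o_\rho+1$. Hence $M-w\ge S_{\rho-1}\ge2^{d-3}T$.
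\end{proof}

\begin{crllr}\label{C:steps}
Let $\pi_j$ be the least period of $q_j$. Then $\pi_j\ge cT_j/2\ge2c$, and
\[
M_j-M_{j-1}\ge\max(cT_j/2,\ \pi_{j-1})\qquad(j\ge2).
\]
\end{crllr}

\begin{proof}
For the first assertion, apply Lemma~\ref{L:doubling} with $t=\pi_j$ and $w=M_j-\pi_j$, and note that $T_j\ge 2k_j+2\ge4$. By Proposition~\ref{P:twice}, the lemma also applies with $w=M_{j-1}$, where $t$ is the position of the second occurrence of $q_{j-1}$. This $t$ is the length of a return to $q_{j-1}$, so $\pi_{j-1}\le t\le M_j-M_{j-1}$.
\end{proof}

\section{Counting quasiperiods}\label{S:counting}

Let $Q_\bx(n)$ denote the number of quasiperiods of $\bx$ of length at most $n$.

\subsection{Words of rank at least three}

\begin{thrm}\label{T:count}
Let $\bx$ be an infinite word of rank at least $d\ge3$, let $c=2^{d-2}$, and let $n\ge1$.
\begin{enumerate}
\item[i)] We have $Q_\bx(n)<n/c$.
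\item[ii)] If $s=Q_\bx(n)$ is at least $4^{d+5}$, then $n+1\ge c(\sqrt s+1)^2$.
\end{enumerate}
Both bounds are sharp. Some standard Arnoux-Rauzy word over $d$ letters satisfies $\limsup_n Q_\bx(n)/n=1/c$. For every square $s\geq 4^{d+5}$, some standard Arnoux-Rauzy word over $d$ letters gives equality in $ii)$.
\end{thrm}

By Lemma~\ref{L:rank}, the bounds apply to every dendric word over $d$ letters, and to every word over $d$ letters with rationally independent letter frequencies. We first exhibit the extremal words.

\begin{xmpl}\label{E:extremal}
Let $k,J\ge1$. Consider a standard Arnoux-Rauzy word $\bx$ over $\{a_1,\ldots,a_d\}$ whose directive word begins with $a_1^ka_2\cdots a_{d-1}a_d^J$. It has rank $d$. The word $U=\Pal(a_1^ka_2\cdots a_{d-1})$ has length $c(k+1)-1$ and contains $ck$ occurrences of $a_1$.

For $1\le j\le J$, take $w=a_1^{k-1}$ and $v=a_1a_2\cdots a_{d-1}a_d^j$. Then $\Pal(wv)=(Ua_d)^jU$. By Theorem~\ref{T:description} and \eqref{eq:pal}, the word $\mu_w(\Pal(v))p$ is a quasiperiod for each of the $k$ prefixes $p$ of $\Pal(w)$. These words have lengths $c(j+1)(k+1)-i$ for $1\le i\le k$. Hence
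\begin{equation}\label{eq:example}
Q_\bx\bigl(c(J+1)(k+1)-1\bigr)\ge Jk .
\end{equation}
With $J=k$, this shows that $ii)$ is attained for $s=k^2$.

Now let the directive word begin with $ua_1^ka_2\cdots a_{d-1}a_d^k$ for a fixed word $u$, and put $\ell=|\mu_u(a_1)|$. We use the same words $v$, with $w=ua_1^{k-1}$. As $k\to\infty$, we obtain $k$ intervals of at least $(k-1)\ell$ lengths each, spaced $ck\ell+O(1)$ apart. The last one ends at $ck^2\ell+O(k)$. The proportion of lengths of quasiperiods up to that point is thus at least $1/c-o(1)$. Concatenating such blocks, with $k$ growing fast enough, gives a directive word for which $\limsup_n Q_\bx(n)/n\ge1/c$.
\end{xmpl}

\begin{proof}[Proof of Theorem~\ref{T:count}]
It remains to prove $i)$ and $ii)$. We may assume that $Q_\bx(n)>0$. It suffices to treat the case $n=M_J$, $s=s_J$. Indeed, $Q_\bx$ is constant between two intervals. Within an interval, $n$ and $s$ increase together by $1$, while both $cs-s$ and $c(\sqrt s+1)^2-s$ are increasing in $s$.

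Since $T_j\ge2k_j+2$, Lemma~\ref{L:doubling} and Corollary~\ref{C:steps} give
\[
M_J+1\ge c(2k_1+2)+c\sum_{j=2}^J(k_j+1)\ge c(s_J+3).
\]
This proves $i)$.

For $ii)$, put $\ell_j=(M_j+1)/c-s_j-1$, and $\lambda_j=\ell_j-\ell_{j-1}$ for $j\ge2$. We must show that $\ell_J\ge2\sqrt s$. The same two results, together with \eqref{eq:P}, give
\begin{equation}\label{eq:loss}
\ell_j\ge P_j+1-s_{j-1},\qquad\lambda_j\ge\frac{P_j+2-k_j}{2}\ge\frac{\delta_j+1}{2}.
\end{equation}
Let $\kappa$ be the largest of the numbers $k_1$ and $k_j/\lambda_j$ $(2\le j\le J)$, and put $\sigma_j=\ell_j-s_j/\kappa$. Then
\[
0<P_1\le\sigma_1\le\sigma_2\le\cdots\le\sigma_J.
\]

Suppose that $\ell_J<2\sqrt s$. As $\kappa+s/\kappa\ge2\sqrt s$, we have $\sigma_J<\kappa$. As $\sigma_J>0$, we also have
\[
\kappa>\sqrt s/2\ge64c\ge128 .
\]
Since $\kappa>P_1\ge k_1$, there is $j\ge2$ with $\kappa=k_j/\lambda_j$. Let $\delta$ be the length of the primitive root of $\bx[\delta_j]$, and put $P=P(\delta)=P_j$. By \eqref{eq:P} and \eqref{eq:loss},
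\begin{equation}\label{eq:long}
P\ge k_j\ge\kappa(\delta+1)/2 .
\end{equation}
We have $\delta\ge2$, since otherwise \eqref{eq:Pmono} would give $P\le P_1<\kappa$.

Let $i$ be the least index with $k_i\ge\delta$. By \eqref{eq:long}, we have $i\le j$. Now $P_i\ge P$ by \eqref{eq:Pmono}, and $P_i\ge k_i$. So \eqref{eq:loss} gives
\begin{equation}\label{eq:sigma}
\sigma_i\ge\Bigl(1-\frac1\kappa\Bigr)P-\Bigl(1+\frac1\kappa\Bigr)s_{i-1}\ge\frac{127}{128}P-\frac{129}{128}s_{i-1}.
\end{equation}
We bound $s_{i-1}$, recalling that $k_h<\delta$ for all $h<i$.

A prefix of $\bx$ longer than $P$ has no period $\pi\le P-\delta+1$. Otherwise the theorem of Fine and Wilf, applied to $\bx[P]$, would make $\bx[\pi]$ a power of the primitive word $\bx[\delta]$, contrary to the definition of $P$. So if $2\le h<i$ and $M_{h-1}>P$, then Corollary~\ref{C:steps} and \eqref{eq:long} give
\[
\sigma_h-\sigma_{h-1}=\frac{M_h-M_{h-1}}{c}-\Bigl(1+\frac1\kappa\Bigr)k_h\ge\frac{P-\delta}{c}-2\delta\ge\frac{\kappa\delta}{4c}.
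\]
These increments add up to less than $\kappa$, so there are fewer than $4c/\delta$ such indices $h$. At most one further index $h<i$ has $M_h>P$. The indices $h<i$ with $M_h>P$ therefore contribute to $s_{i-1}$ at most
\[
4c+\delta\le\frac{\kappa}{16}+\frac{2P}{\kappa}\le\frac P{24}+\frac P{64}<\frac P{16}.
\]

If $M_1>P$, then $s_{i-1}\le P/16$. By \eqref{eq:sigma} and \eqref{eq:long}, we get $\sigma_i>2P/3\ge\kappa$.

If $M_1\le P$, then $\delta\ge\pi_1\ge2c\ge4$, and so $P\ge5\kappa/2$. By $i)$, the indices with $M_h\le P$ contribute at most $P/2$. Thus $s_{i-1}\le9P/16$, and \eqref{eq:sigma} gives $\sigma_i>2P/5\ge\kappa$.

In both cases we contradict $\sigma_i\le\sigma_J<\kappa$.
\end{proof}

\begin{crllr}\label{C:max}
Fix $d\ge3$ and let $c=2^{d-2}$. As $n\to\infty$, the maximum of $Q_\bx(n)$ over all words of rank at least $d$ is $n/c-2\sqrt{n/c}+O(n^{1/4})$. The same estimate holds for the maximum over standard Arnoux-Rauzy words on $d$ letters.
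\end{crllr}

\begin{proof}
Put $N=(n+1)/c$. For large $n$, Theorem~\ref{T:count} gives $Q_\bx(n)\le(\sqrt N-1)^2$. For the lower bound, let $a=\lceil\sqrt N\rceil$ and $b=\lceil\sqrt{a^2-N}\rceil=O(N^{1/4})$. Then $N-2b\le a^2-b^2\le N$. Apply \eqref{eq:example} with $J+1=a+b$ and $k+1=a-b$, for which $Jk=a^2-b^2-2a+1$.
\end{proof}

\subsection{Words of rank two}

Let $F_1=F_2=1$ and $F_{i+2}=F_{i+1}+F_i$. The Fibonacci word $\mathbf f$ is directed by $(ab)^\omega$, and its quasiperiods were found in \cite{LR1} (see also \cite{GLR,GR}). Their lengths are all the positive integers other than $F_{i+2}-1$ $(i\ge1)$.

\begin{thrm}\label{T:fibo}
For every non-periodic infinite word $\bx$ and every $n$, we have $Q_\bx(n)\le Q_{\mathbf f}(n)$.
\end{thrm}

\begin{proof}
Call a positive integer \emph{missing} if it is not the length of a quasiperiod of $\bx$. We must show that the $i$-th missing integer is at most $F_{i+2}-1$. Let $g_j=M_j-s_j$ be the number of missing integers below $m_j$. We prove by induction that
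\begin{equation}\label{eq:fibo}
m_j\le F_{g_j+2}\qquad\text{and}\qquad M_j+2\le F_{g_j+3}.
\end{equation}
By Lemma~\ref{L:interval}, $q_j$ has a return $r$ shorter than $m_j$, and
\[
M_j+2\le|r|+m_j\le2m_j-1.
\]
For $j=1$ we have $g_1=m_1-1$, and \eqref{eq:fibo} follows from $m\le F_{m+1}$ and $2m-1\le F_{m+2}$.

Let $j\ge2$, and put $g=g_{j-1}$ and $\gamma=g_j-g\ge1$. Then
\[
m_j=M_{j-1}+1+\gamma\le F_{g+3}+\gamma-1\le F_{g+\gamma+2}.
\]
If $\gamma\ge2$, then $M_j+2\le2F_{g+3}+2\gamma-3\le F_{g+\gamma+3}$.

If $\gamma=1$, then $|r|<m_j=M_{j-1}+2$. The word $r$ is a product of returns to $q_{j-1}$, and by Lemma~\ref{L:interval} it cannot involve two distinct ones. Being primitive, it is itself a return to $q_{j-1}$. Hence $M_j+2\le m_{j-1}+m_j\le F_{g+4}$. This proves \eqref{eq:fibo}.

If there is no $j$ with $g_j<i$, the $i$-th missing integer is $i\le F_{i+2}-1$. Otherwise, take the largest such $j$. The $i$-th missing integer is then
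\[
M_j+i-g_j\le F_{g_j+3}-2+i-g_j\le F_{i+2}-1. \qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:count} lets one recover structure from the number of quasiperiods alone. If a word has at least $n/2^{d-2}$ quasiperiods of length at most $n$ for a single $n\ge1$, where $d\geq3$, then it is a morphic image of a word over $d-1$ letters. In particular, a word for which half of the prefixes up to some length are quasiperiods is a morphic image of a binary word.

Two points are left open. First, we have proved part $ii)$ of Theorem~\ref{T:count} only for $s\ge4^{d+5}$, and we know of no counterexample for smaller $s$. Secondly, we have found the largest possible upper density of the lengths of quasiperiods in each rank, but for $d\ge3$ we have not found the largest possible lower density. It would be interesting to know whether that is also attained by an Arnoux-Rauzy word.

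\end{document}
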